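\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\GSM}{G_{\rm SM}}

\begin{document}
\title{Stable Cosmic Strings at the End of Inflation\\ in SUSY GUTs of Any Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surveys of SUSY GUTs of rank at most eight have found cosmic strings in every acceptable symmetry breaking pattern. We determine when, how often and with what tension such strings form, for any rank, any embedding of the Standard Model and any chain of subgroups. Suppose that matter parity survives from a gauged $B-L$ symmetry, and that the Higgs fields which end hybrid inflation give Majorana masses to an odd number of right-handed neutrinos. Then topologically stable strings form exactly at the end of inflation. In Kibble's model, they thread a triple of domains with probability at least $1/4$. We also prove a lower bound on the tension of gauge strings, Abelian or not, which decreases only logarithmically as the potential is flattened. The value $1/4$ and the leading coefficient of the tension bound are optimal.
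\end{abstract}

\section{Theoretical framework}

Topological defects are among the few relics through which cosmology can test a Grand Unified Theory (GUT). They arise by the Kibble mechanism~\cite{kibble} in the Spontaneous Symmetry Breaking (SSB) of a unified group $G$ to the Standard Model group $\GSM$. Monopoles and domain walls have to be diluted by inflation, while strings formed afterwards may still be present today. In supersymmetric (SUSY) models, standard hybrid inflation~\cite{dss} follows from
\begin{equation}
W=\kappa S(\bar\Phi\Phi-M^2).
\end{equation}
It ends when $\Phi$ and $\bar\Phi$ acquire conjugate vacuum expectation values (VEVs) of norm $M$.

Jeannerot, Rocher and Sakellariadou~\cite{jrs,rjs} examined eight groups of rank at most 8, using regular subgroups and the embeddings found in the literature. All their acceptable patterns give strings after inflation. They concluded that the strings generically form at its end, with a tension set by $M$. A later argument based on the lowering of the rank~\cite{jeannerot} does not ensure that the strings are stable. Indeed, the rank can drop without any topological defect~\cite{wy}, and strings can break on monopoles or become attached to walls~\cite{pv,dunsky,bds}. A recent general analysis of defect charges treats connected unbroken groups~\cite{go}. Formation probabilities have been computed for particular vacuum manifolds~\cite{vv,prob}, and tensions for particular models and field profiles~\cite{yung,jp,iy}. We seek statements which do not depend on these choices.

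Let $G$ be any compact connected semisimple group, and let
\begin{equation}\label{chain}
G\supset H_0\supset H_1\supset\dots\supset H_f
\end{equation}
be any chain of closed subgroups. Here $H_0$ is unbroken during the last inflationary era, and $H_0\to H_1$ ends that era. We write $H^\circ$ for the identity component of $H$ and ignore electroweak breaking. From Refs.~\cite{jrs,rjs} we retain three requirements, motivated by proton stability, cosmology and leptogenesis.
\begin{itemize}
\item[(A1)] $H_f=\GSM\times Z_2$, where $Z_2=\{1,P\}$ and $P$ acts on the light fields as matter parity.
\item[(A2)] No domain walls form after inflation: every $H_{i-1}/H_i$ is connected.
\item[(A3)] $B-L$ is unbroken during inflation: $P\in U(1)_{B-L}\subset H_0$. We only use $P\in H_0^\circ$.
\end{itemize}

These requirements do not fix the time at which stable strings form, as we shall see for $E_6$. The missing information is in the neutrino sector. In the non-thermal leptogenesis scenario of Ref.~\cite{jrs}, $\Phi$ gives mass to three right-handed neutrinos through $y_{ab}\Phi N_aN_b$. We use this in a weak form and in a strong form.
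\begin{itemize}
\item[(A4)] The VEVs which end inflation generate a fermion mass term whose rank on the $P$-odd fermions is odd. The coupling need not be renormalizable.
\item[(A5)] $\Phi$ is an irreducible multiplet with a renormalizable coupling $\Phi\psi\psi$ to a family multiplet $\psi$. Its VEV gives mass to exactly one component $N$ of $\psi$, which is $P$-odd.
\end{itemize}
With three massive right-handed neutrinos, (A5) implies (A4).

Under (A1)--(A3), stable strings form at a unique transition, with probability $p\geq1/4$ per triple of domains. With (A4), this transition is the end of inflation. With (A5), the tension obeys the group-independent bound (\ref{final}) below. The existence part is the homotopy argument of Kibble, Lazarides and Shafi~\cite{kls}, applied to a general chain. To our knowledge, the criterion for the time of formation and the two bounds are new.

\section{Spontaneous symmetry breaking patterns}

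We first treat the general chain (\ref{chain}), and then turn to particular groups.

\subsection{Stable strings}

The operator $u^cd^cd^c$ is invariant under $\GSM$ and odd under $P$, so $P\notin H_f^\circ$. By (A3), $P\in H_0^\circ$. Since the identity components are nested, there is a unique $j\geq1$ with
\begin{equation}
P\in H_{j-1}^\circ,\qquad P\notin H_j^\circ .
\end{equation}
By (A2), $H_i$ meets every component of $H_{i-1}$. It follows by induction from (A1) that $H_i=H_i^\circ\cup PH_i^\circ$ for all $i$. Thus $H_i$ is connected for $i<j$ and has two components for $i\geq j$.

A based loop in $H_{i-1}/H_i$ lifts to a path in $H_{i-1}^\circ$ from $1$ to some $h\in H_i$. We call the loop, and the string it surrounds, \emph{odd} if $h\notin H_i^\circ$. At step $j$, a path from $1$ to $P$ gives an odd loop. There is none at $i<j$, because $H_i$ is connected. There is none at $i>j$ either, because $h\in PH_i^\circ$ would imply $P\in H_{i-1}^\circ$.

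The component containing $h$ remains a homotopy invariant when the loop is deformed in $G/H_j$. An odd string therefore cannot end on a monopole of $G$, or of any larger gauge group with the same unbroken subgroup. Moreover, the lift can be chosen to end at $P\in H_f$. All later VEVs can then be single-valued around the string, so no wall has to attach to it. Odd strings are thus topologically stable in the full theory, and they form at step $j$ only.

\subsection{Time of formation}

Let ${\cal R}$ be a representation of $H_i$ on left-handed fermions. A mass term is an $H_i$-invariant symmetric bilinear form $B$ on ${\cal R}$. The $P$-even and $P$-odd subspaces are orthogonal for $B$. Let $n$ be the rank of $B$ on the odd subspace.

The group $H_i$ acts on ${\cal R}/\ker B$ and preserves a non-degenerate form there. Hence
\begin{equation}
\chi(h)=\det\big(h\,|\,{\cal R}/\ker B\big)=\pm1,\qquad \chi(P)=(-1)^n .
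\end{equation}
By continuity, $\chi=1$ on $H_i^\circ$. If $n$ is odd, then $P\notin H_i^\circ$, that is,
\begin{equation}\label{timing}
n\ \text{odd in the phase } H_i\quad\Longrightarrow\quad j\leq i .
\end{equation}
Assumption (A4) supplies such a form for $i=1$. We conclude that \emph{under (A1)--(A4), stable strings form exactly at the end of inflation, for every $G$ and every chain.}

Equation (\ref{timing}) also gives information without (A4). Take for ${\cal R}$ all the left-handed fermions of the theory. Since $G$ is connected and semisimple, $\det(P|{\cal R})=1$, so the total number of $P$-odd fermions is even. This counting is familiar from discrete gauge anomalies~\cite{ir}. The known quarks and leptons account for 45 of them. Hence $n$ is odd once all the others are massive, and stable strings form no later than that.

\subsection{Probability of formation}

A non-contractible loop might conceivably be very unlikely in a vacuum manifold of high dimension. We show that this does not happen in Kibble's model~\cite{kibble,vv}.

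Put $H=H_{j-1}$, which is connected, and $L=H_j$. Three neighbouring domains choose independent, uniformly distributed points $x_1,x_2,x_3\in H/L$. Each pair is joined by a path, according to a rule which is covariant under $H$. The usual choice is the shortest geodesic. We allow any covariant rule, including a random one as in Ref.~\cite{pogosian}, provided each path is drawn independently given its end points. Let $p$ be the probability that the resulting triangle is an odd loop.

Consider the double cover $H/L^\circ\to H/L$. Choose independent Haar-distributed $h_1,h_2,h_3\in H$, and set $x_a=h_aL$ and $\tilde x_a=h_aL^\circ$. Say that the edge $ab$ \emph{matches} if its lift starting at $\tilde x_a$ ends at $\tilde x_b$. By covariance, the probability of this event, given the $h_a$, is a function $f_{ab}(h_a^{-1}h_b)\in[0,1]$. Replacing $h_b$ by $h_bP$ exchanges the two lifts of $x_b$. Therefore $f_{ab}(h)+f_{ab}(hP)=1$, and $\int_Hf_{ab}=1/2$ for the normalized Haar measure.

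Given the points $x_a$ and the paths, the eight choices of lifts are equally likely. Two of them match on all edges if the triangle is even, and none does if it is odd. Hence
\begin{equation}\label{conv}
\frac{1-p}{4}=\int_H(f_{12}*f_{23})(h)\,f_{31}(h^{-1})\,dh .
\end{equation}

We now use a convolution inequality of Kemperman type, in the form proved by Satomi~\cite{satomi}. Let $f,f'$ be functions on a compact connected group, with values in $[0,1]$ and $\int f=\int f'=\alpha\leq1/2$. Then every convex function $\theta$ on $[0,\alpha]$ with $\theta(0)=0$ satisfies
\begin{equation}
\int\theta(f*f')\,dh\leq2\int_0^\alpha\theta(y)\,dy .
\end{equation}
For $\alpha=1/2$ and $\theta(y)=\max(y-\frac14,0)$, the right-hand side is $1/16$. Since $y\leq\frac14+\theta(y)$ and $0\leq f_{31}\leq1$, the integral in (\ref{conv}) is at most $\frac18+\frac1{16}=\frac3{16}$. We obtain
\begin{equation}\label{quarter}
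p\geq\frac14 .
\end{equation}
The geodesic rule on a circle gives the well-known value $p=1/4$, so the bound is optimal. \emph{No pattern obeying (A1)--(A3) produces stable strings with a lower probability than $U(1)_{B-L}\to Z_2$ with the geodesic rule.}

\subsection{Mass per unit length}

The tension of a non-Abelian string is not obviously of order $M^2$. The Higgs field need not vanish in the core, and SUSY potentials often have nearly flat directions. A chosen field profile gives only an upper bound on the minimal tension. To constrain a model one needs a lower bound.

We work classically, with canonical kinetic terms and any compact gauge group. Let $\phi$ be a set of scalar fields in a representation of this group, and ${\cal M}$ the gauge orbit of its VEV. Let $\rho(\phi)$ be the Euclidean distance from $\phi$ to ${\cal M}$, and $U=\{\rho<\delta\}$. For a smooth straight string, dropping the kinetic terms of all other fields gives
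\begin{equation}
\mu\geq\int d^2x\,\Big(\tfrac12|F_{12}|^2+|D_1\phi|^2+|D_2\phi|^2+V\Big),
\end{equation}
where $V$ is the full potential. We make two hypotheses.
\begin{itemize}
\item[(T)] $\rho(\phi)\to0$ at infinity, and $\phi$ maps large circles to loops which are not contractible in $U$.
\item[(V)] $V\geq0$, and $V\geq m^2\rho^2$ wherever $\rho<\delta_0$, for some $m>0$ and $0<\delta_0\leq\delta$.
\end{itemize}
Hypothesis (V) says that the flat directions of $\phi$ are lifted near the vacuum, however weakly. It is needed only at the field values taken by the string. We define two masses,
\begin{equation}
\bar m=m\,\frac{\delta_0^2}{\delta^2},\qquad
m_*=\sup\big\{|gX^aT^a\phi|\ :\ X^aX^a=1,\ \phi\in U\big\},
\end{equation}
where each generator $T^a$ carries its own coupling $g$. Thus $m_*$ is of the order of the gauge boson masses generated by $\phi$.

Fix $0<\eta<1$ and set
\begin{equation}
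d=(1-\eta)\delta,\qquad R=\eta/m_*,\qquad \ell=\ln_+\frac1{\bar mR},
\end{equation}
where $\ln_+=\max(\ln,0)$. We shall prove $\mu\geq2\pi d^2/(2+\ell)$. We may assume $\mu\leq2\pi\delta^2$, since otherwise there is nothing to prove.

As in the theory of Ginzburg--Landau vortices~\cite{gl}, we study level curves, here those of the gauge-invariant function $u(x)=\rho(\phi(x))$. The function $\rho$ is only 1-Lipschitz. Convolving it with a radial kernel of radius $\epsilon$ and subtracting $\epsilon$ gives a smooth invariant 1-Lipschitz function between $\rho-2\epsilon$ and $\rho$, which we use to define $u$. The only effect below is to lower $\delta-t$, $d$ and $\delta_0$ by $2\epsilon$. We omit these shifts, since $\epsilon\to0$ at the end. By Sard's theorem, almost every $t\in(0,d)$ is a regular value of $u$. For such $t$, the set $\{u=t\}$ is a finite union of disjoint smooth closed curves.

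\medskip\noindent\emph{Each regular level contains a non-contractible curve.}
Outside the outermost curves of $\{u=t\}$ we have $u<t$, so $\phi\in U$. Suppose the image of each of these curves were contractible in $U$. We could then redefine $\phi$ inside them to get a continuous map of the whole plane into $U$, contrary to (T). Let $\gamma$ be a curve with non-contractible image, and $\Omega$ its interior.

\medskip\noindent\emph{This curve carries gradient energy or encloses flux.}
Identify $\Omega$ with a disc by a diffeomorphism and pass to the radial gauge. The angular component of $A$ on the boundary is then a radial integral of $F$, so $\oint_\gamma|A_\tau|\leq\int_\Omega|F_{12}|$, where $\tau$ is the unit tangent. The gauge transformation extends over the disc, so the loop $\phi(\gamma)$ is still not contractible in $U$.

The convex hull of this loop must therefore contain a point $q\notin U$. Every point of the loop is at distance at least $\delta-t$ from $q$. The radial projection of the loop onto the unit sphere around $q$ lies in no open hemisphere. By Fenchel's lemma~\cite{horn}, a closed spherical curve with this property has length at least $2\pi$. The loop thus has length at least $2\pi(\delta-t)$; this is the classical argument for linked curves~\cite{es}. Since $|\partial_\tau\phi|\leq|D_\tau\phi|+m_*|A_\tau|$, we find
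\begin{equation}\label{loop}
\oint_\gamma|D_\tau\phi|+m_*\int_\Omega|F_{12}|\geq2\pi(\delta-t).
\end{equation}

Call a regular level $t\in(0,d)$ \emph{wide} if one of its curves encloses an area of at least $\pi R^2$. Let $t_0$ be the supremum of the wide levels, or $0$ if there is none.

\medskip\noindent\emph{Energy above $t_0$.}
If $t$ is not wide, the Cauchy--Schwarz inequality gives
\[
m_*\int_\Omega|F_{12}|\leq m_*\sqrt{\pi R^2}\,\sqrt{2\mu}\leq2\pi\eta\delta .
\]
Equation (\ref{loop}) then yields $\oint_\gamma|D_\tau\phi|\geq2\pi(d-t)$. Let $\nu$ be the unit normal to the level curves. Gauge invariance and the Lipschitz property give $|\nabla u|\leq|D_\nu\phi|$, and hence $|D\phi|^2\geq2|\nabla u||D_\tau\phi|$. By the coarea formula,
\begin{equation}\label{inner}
\int_{t_0<u<d}|D\phi|^2\geq2\int_{t_0}^{d}dt\oint_{u=t}|D_\tau\phi|\geq2\pi(d-t_0)^2 .
\end{equation}

\medskip\noindent\emph{Energy below $t_0$.}
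Let $t$ be wide. Define $w=t$ inside a curve of that level enclosing an area of at least $\pi R^2$, and $w=\min(\max(u,0),t)$ outside it. With $s=\min(t,\delta_0)$, hypothesis (V) shows that the energy in $\{0<u<t\}$ is at least
\begin{equation}
I=\int|\nabla w|^2+m^2\int_{w<s}w^2 .
\end{equation}
Replace $w$ by its radially decreasing rearrangement. The second term is unchanged, and the first does not increase, by the P\'olya--Szeg\H{o} inequality~\cite{ll}. Now $w(r)=t$ for $r\leq R$, and $w\to0$ at infinity. Let $R_1\geq R$ be the largest radius at which $w=s$. For every $r_0\geq R_1$,
\begin{equation}\label{tail}
2\pi\int_{r_0}^\infty(w'^2+m^2w^2)\,r\,dr\geq2\pi r_0\int_{r_0}^\infty2m|ww'|\,dr=2\pi mr_0\,w(r_0)^2 .
\end{equation}

If $s=t$ and $mR_1\geq1$, this gives $I\geq2\pi t^2$. In all other cases, $R_2=\max(R_1,1/m)$ is at most $1/\bar m$. This is clear if $mR_1<1$. If $s=\delta_0$, it follows from (\ref{tail}), since $2\pi mR_1\delta_0^2\leq\mu\leq2\pi\delta^2$. We then use the Cauchy--Schwarz inequality on $R<r<R_2$, and (\ref{tail}) beyond $R_2$:
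\begin{equation}\label{outer}
I\geq2\pi\left[\frac{(t-w(R_2))^2}{\ln(R_2/R)}+w(R_2)^2\right]\geq\frac{2\pi t^2}{1+\ell}.
\end{equation}
The first term is absent if $R_2=R$. The final inequality holds in every case, and we let $t\to t_0$ through wide levels.

\medskip
The regions used in (\ref{inner}) and (\ref{outer}) are disjoint, so $\mu\geq2\pi[(d-t_0)^2+t_0^2/(1+\ell)]$. Minimizing over $t_0$, we conclude that \emph{every configuration obeying (T) and (V) satisfies}
\begin{equation}\label{bound}
\mu\ \geq\ \frac{2\pi(1-\eta)^2\,\delta^2}{2+\ln_+\big(m_*/\eta\bar m\big)}\qquad\text{for all }0<\eta<1 .
\end{equation}
Neither the field equations nor any symmetry of the string has been used.

For $\bar m\ll m_*$, the choice $\eta=1/\ln(m_*/\bar m)$ gives $2\pi\delta^2/\ln(m_*/\bar m)$ at leading order. In the Abelian Higgs model with $V=\lambda(|\phi|^2-v^2)^2$ and charge $e$, we may take $\delta=\delta_0=v$, $m=\sqrt\lambda\,v$ and $m_*=2ev$. The tension of that model is asymptotic to $2\pi v^2/\ln(e/\sqrt\lambda)$ as $\lambda\to0$~\cite{yung}. The leading coefficient in (\ref{bound}) therefore cannot be improved.

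\subsection{The see-saw Higgs field}

It remains to find $\delta$. In any model one may take for $\phi$ all the Higgs fields, and for $U$ a tubular neighbourhood of the vacuum manifold. Assumption (A5) gives an explicit value which is the same for all groups.

Take $\phi=(\Phi+\bar\Phi^*)/\sqrt2$. It is canonically normalized, and its VEV has norm $\sqrt2M$. The Yukawa coupling identifies $\phi$ with a symmetric bilinear form on the family multiplet. By Schur's lemma, we can scale this identification so that $|\phi|^2={\rm Tr}\,\phi^\dagger\phi$. By (A5), the singular values $\sigma_1\geq\sigma_2\geq\dots$ of any point of ${\cal M}$ are $(\sqrt2M,0,\dots,0)$.

Mirsky's inequality~\cite{mirsky} states that $|\phi-\phi'|^2\geq\sum_k(\sigma_k(\phi)-\sigma_k(\phi'))^2$. A matrix with $\sigma_1=\sigma_2=\sigma$ therefore has
\begin{equation}
\rho^2\geq(\sqrt2M-\sigma)^2+\sigma^2\geq M^2 .
\end{equation}
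So on $U=\{\rho<M\}$ the largest singular value is positive and simple. Takagi diagonalization then shows that exactly two unit vectors $\pm\xi$ satisfy $\phi(\xi,\xi)=\sigma_1$. They vary continuously with $\phi$ and form a double cover of $U$. At the VEV they are $\pm N$, for a suitable phase of $N$.

An odd loop has the form $h(s)\langle\phi\rangle$, with $h(0)=1$ and $h(1)=P$. Its lift $h(s)N$ runs from $N$ to $PN=-N$. The lift does not close, so the loop is not contractible in $U$, and (T) holds with $\delta=M$. \emph{Under (A1)--(A5) and (V), the stable strings formed at the end of inflation satisfy}
\begin{equation}\label{final}
\mu\ \geq\ 2\pi M^2\,\sup_{0<\eta<1}\ \frac{(1-\eta)^2}{2+\ln_+\big(m_*/\eta\bar m\big)} .
\end{equation}
The group and the potential enter only through the logarithm. Choosing $\eta=0.05$ and $\eta=0.015$ respectively gives
\begin{equation}\label{numbers}
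\mu\geq0.47\,M^2\quad\text{if }\bar m\geq10^{-3}m_*,\qquad
\mu\geq0.15\,M^2\quad\text{if }\bar m\geq10^{-14}m_* .
\end{equation}

\subsection{$SO(10)$}

Here $G={\rm Spin}(10)$, a family is a ${\bf16}$, and (A5) holds for the pair $\overline{\bf126}+{\bf126}$. The results apply whether inflation takes place with $3_{\rm C}\,2_{\rm L}\,1_{\rm R}\,1_{B-L}$, $3_{\rm C}\,2_{\rm L}\,2_{\rm R}\,1_{B-L}$ or $4_{\rm C}\,2_{\rm L}\,1_{\rm R}$ unbroken. In (\ref{final}), all 45 gauge fields and all components of the Higgs fields may be excited in the core.

A normalized generator has eigenvalues of modulus at most $\sqrt{5/8}$ on the ${\bf16}$, and at most twice this on the ${\bf126}$. Since $|\phi|<(1+\sqrt2)M$ on $U$, we have $m_*\leq\sqrt{5/2}\,(1+\sqrt2)gM<3M$ for $g\simeq0.7$. Take $M=3\times10^{15}$~GeV. The second case of (\ref{numbers}) then covers every $\bar m\geq100$~GeV, and gives $G_{\rm N}\mu\geq9\times10^{-9}$, where $G_{\rm N}$ is Newton's constant.

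\subsection{$E_6$ and higher order groups}

Larger groups require no further enumeration. If $N$ is an extremal weight vector of the family multiplet, then $N\otimes N$ generates an irreducible representation, whose conjugate satisfies (A5). This gives the ${\bf351}'$ pair of $E_6$, and the self-dual tensors of $SO(4k+2)$ for every $k\geq2$.

The group $E_6$ also shows why (A3) and (A4) are needed. Under $(SU(6)\times SU(2))/Z_2$ one has ${\bf27}=({\bf15},{\bf1})+(\bar{\bf6},{\bf2})$. The elements $({\rm diag}(z,z,z,z,z,z^{-5}),\,k)$, with $k\in SU(2)$, commute with $SU(5)$. They act as $z^5k$ on the two singlets $(\Sigma,N)$ of the ${\bf27}$, where $\Sigma$ is the $SO(10)$ singlet. The kernel of this action is the centre of $SU(5)$, which lies in $\GSM$. These elements and $\GSM$ therefore generate a group whose quotient by $\GSM$ is $U(2)$. In this quotient $P={\rm diag}(1,-1)$ and $U(1)_{B-L}=\{{\rm diag}(1,e^{i\beta})\}$.

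Consider the following three patterns, written modulo $\GSM$. As in Ref.~\cite{jrs}, the label $2$ denotes topological strings. The label $0$ means that no topological monopole, string or wall forms.
\begin{align}
U(2)&\overset{0}{\longrightarrow}U(1)_{B-L}\overset{2}{\longrightarrow}Z_2,\label{ex1}\\
U(1)\times U(1)&\overset{2}{\longrightarrow}\{{\rm diag}(e^{-2i\beta},e^{i\beta})\}\overset{2}{\longrightarrow}Z_2,\label{ex2}\\
\{h\in U(2):\det h=\pm1\}&\overset{0}{\longrightarrow}Z_2.\label{ex3}
\end{align}

Patterns (\ref{ex1}) and (\ref{ex2}) satisfy (A1)--(A3) and produce no monopoles after inflation, yet they have $j=2$. In (\ref{ex1}), inflation ends with a VEV along $\Sigma$, and the vacuum manifold is $S^3$. In (\ref{ex2}), it ends with a VEV carrying the charges of $\Sigma N^2$, which does break $B-L$. However, $H_1$ is connected and $E_6$ is simply connected, so the strings formed at this step can end on monopoles. In both patterns the stable strings appear only at the second step, through a VEV with the charges of $N^2$. Thus (A4) cannot be dropped, even when $B-L$ is broken at the end of inflation.

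In (\ref{ex3}), a VEV along $\Sigma$ again gives the vacuum manifold $S^3$. The $H_0$-invariant operator $(\epsilon^{\alpha\beta}\Phi_\alpha\psi_\beta)^2$ then gives mass to $N$. Assumptions (A1), (A2) and (A4) hold, but no topological strings form after inflation. Thus (A3) cannot be dropped either. These three examples are breaking patterns in the sense of Refs.~\cite{jrs,rjs}; we do not construct complete models for them.

\section{Conclusion}

We have studied string formation in SUSY GUTs with no restriction on the rank, the embedding or the intermediate subgroups. Under the requirements of Refs.~\cite{jrs,rjs}, stable strings form at a unique transition, with a Kibble probability of at least $1/4$. That transition can be later than the end of inflation. It coincides with it whenever the fields which end inflation give mass to an odd number of right-handed neutrinos.

For a renormalizable see-saw, the classical tension is at least $2\pi M^2$ divided by a logarithm. If $\bar m\geq10^{-14}m_*$, an observational limit $(G_{\rm N}\mu)_{\max}$ implies
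\begin{equation}
M\leq3.2\times10^{14}\ {\rm GeV}\ \left(\frac{(G_{\rm N}\mu)_{\max}}{10^{-10}}\right)^{1/2}
\end{equation}
for every unified group. Pulsar timing gives limits of order $10^{-10}$ for stable strings whose loops decay mainly into gravitational waves~\cite{nanograv}. Under that assumption on the network, models obeying (A1)--(A5) cannot have $M$ in the range $10^{15}$--$10^{16}$~GeV. This remains true for larger groups, and for potentials so flat that $\bar m$ is of the order of the weak scale.

\end{document}
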